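\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\title{Universality of Rozansky--Witten-type weight systems}
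\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the relations common to the weight systems of all symplectic Lie pairs $(L,A,\omega)$ with $L/A$ of a given rank. In particular, for every $k$ we construct a pair whose weight system is injective on trivalent diagrams of order $k$ modulo AS and IHX, with $A$ and $L/A$ of the least possible rank $2k$. Injectivity is also achieved by a transversely symplectic foliation and by a non-compact holomorphic symplectic manifold, and the analogous result holds for chord diagrams. Hence all finite-type invariants of integral homology spheres and of knots are of Rozansky--Witten type.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{VX}, Voglaire and Xu attached to every symplectic Lie pair $(L,A,\omega)$ a sequence of weight systems
\[
 w_k:\cA_k\to H^{2k}(A),
\]
where $\cA_k$ is the space of trivalent diagrams with $2k$ vertices modulo the AS and IHX relations. These extend the weights of Rozansky and Witten \cite{RW} for hyper-K\"ahler manifolds, and those of Kapranov \cite{Ka} and Kontsevich \cite{Ko} for holomorphic symplectic manifolds and transversely symplectic foliations. The main theorem of \cite{VX} says that AS and IHX hold. It leaves open which diagrams have a non-zero weight, and thus which invariants one obtains.

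At the level of formal vector fields nothing is lost: $\cA_k$ embeds in the stable cohomology of the Lie algebra of Hamiltonians vanishing to third order \cite{Ko93,Ko} (see also \cite{GN}). Much less was known about geometric examples. Sawon \cite{Sa} computed many weights of compact hyper-K\"ahler manifolds and showed that they go beyond Chern numbers. For foliations, Kotschick and Morita \cite{KM} proved the non-triviality of those classes of Kontsevich which give powers of the first Pontryagin class. Equivariant versions were introduced in \cite{KQZ}. Since Vogel \cite{Vo} found weight systems outside the span of those of semisimple Lie algebras and superalgebras, Roberts and Sawon \cite[Section 4]{RS} asked whether Rozansky--Witten weight systems can lie outside this span and, conversely, whether they can realize the Lie algebraic ones.

We show here that the construction of \cite{VX} produces all weight systems. More precisely, we describe a subspace $\cJ_{k,n}\subset\cA_k$ on which $w_k$ vanishes whenever $\rk(L/A)=2n$, and we construct a pair with $\rk(L/A)=2n$ and $\rk A=2k$ for which $\ker w_k=\cJ_{k,n}$. It follows that a pair with injective $w_k$ exists in given ranks if and only if $\rk A\geq 2k$ and $\rk(L/A)\geq 2k$ (Theorem~\ref{thm:main}). We also obtain an injective $w_k$ from a Hamiltonian action, from a foliation, from a complex Lie pair over a sphere, and from a holomorphic symplectic manifold $X$. On the latter, every numerical weight system of order $k$ is the integral of $w_k$ against a compactly supported form (Theorem~\ref{thm:examples}). The same holds for chord diagrams (Theorem~\ref{thm:chords}), which answers both questions of Roberts and Sawon in the class of holomorphic symplectic manifolds, compactness not being required. We make no claim about compact or hyper-K\"ahler manifolds, real pairs over closed manifolds, homogeneous spaces, or the de Rham classes studied in \cite{KM}.

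The starting point is that $\cA_k$ is detected by the scheme of $2k$-tuples of Poisson commuting cubics. This scheme is singular and non-reduced, so it is not the base of a Lie algebroid. We map it to the fixed locus of $2k$ commuting vector fields on an affine space, and we extend the cubics to a flat family of Hamiltonians over that space. A cyclic covering kills the obstructions in high weight without affecting the classes to be detected. Convergence then follows from positivity, in the spirit of Grauert's formal principle \cite{Gr}. The two approximation lemmas that we use are variants of results of Alper, Hall, and Rydh \cite{AHR} and of Bierstone and Milman \cite{BM}; we include their proofs.

Section~\ref{sec:prelim} collects notation and the results that we quote. The flat family is constructed formally in Section~\ref{sec:formal} and made analytic in Section~\ref{sec:conv}. Its weight systems are computed in Section~\ref{sec:ws}.

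\section{Preliminaries}\label{sec:prelim}

Let $\K=\R$ or $\C$. A \textbf{symplectic Lie pair} $(L,A,\omega)$ amounts to a Lie algebroid $L$ over $\K$ and a closed $2$-form of constant rank on $L$; here $A$ is its kernel and $\omega$ is the induced form on $L/A$. If $\nabla$ is an $L$-connection on an $A$-module $E$ extending the action of $A$, its \textbf{Atiyah cocycle} is
\[
 R^\nabla_E(a)(\bar l)=[\nabla_a,\nabla_l]-\nabla_{[a,l]} .
\]
For $E=L/A$, one can choose $\nabla$ torsion-free with $\nabla\omega=0$. Lowering the last index with $\omega$ then gives a cocycle $\tilde R^\nabla\in\Omega^1(A,S^3(L/A)^*)$ \cite[Section 4]{VX}.

Our sign conventions are $\iota_{X_f}\omega=df$ and $\{f,g\}=X_f(g)$. All our examples are covered by the following computation.

\begin{lem}\label{lem:frame}
Let $(a_i,\partial_\mu)$ be a frame of $L$ such that the $a_i$ span $A$, the $\partial_\mu$ commute, and the $\omega(\partial_\mu,\partial_\nu)$ are constant. Assume that there are functions $H_i$ such that $[a_i,\partial_\mu]=-\sum_\nu(\partial_\mu X_i^\nu)\partial_\nu$, where $X_i=\sum X_i^\nu\partial_\nu$ is defined by $\omega(X_i,\partial_\mu)=\partial_\mu H_i$. Then the connection extending the $A$-action with $\nabla_{\partial_\mu}\partial_\nu=0$ is symplectic, and $\tilde R^\nabla(a_i)$ is the tensor $\partial^3H_i$ of third derivatives.

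If $E$ is a trivial bundle on which $a_i$ acts as $a_i+\Phi_i$, then setting $\nabla_{\partial_\mu}=\partial_\mu$ gives $R_E^\nabla(a_i)(\partial_\mu)=-\partial_\mu\Phi_i$.
\end{lem}

\begin{proof}
The connection is visibly torsion-free and preserves $\omega$. Since $[a_i,\partial_\mu]$ lies in the span of the $\partial_\nu$, we have
\[
 R^\nabla(a_i)(\partial_\mu)\partial_\nu=-\nabla_{\partial_\mu}[a_i,\partial_\nu]=\partial_\mu\partial_\nu X_i .
\]
The computation for $E$ is the same.
\end{proof}

Fix $m\geq1$, and let $G$ be the real algebraic group $SL_{m+1}\times\mathbb G_m$. The second factor only matters for chord diagrams. Let $P\subset G$ be the stabilizer of a hyperplane of $\R^{m+1}$, so that $G/P=\PP^m$. The group $P$ acts by affine transformations on $\R^m$, the complement of that hyperplane in projective space. The stabilizer $P_0$ of the origin is a Levi subgroup, and the nilradical $\n=\R^m$ acts by translations.

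By a \textbf{$P$-module} we mean a finite-dimensional rational representation $N$. It defines a homogeneous bundle $\underline N$ on $\PP^m$. Let $\chi$ be the character defining $\mathcal O(1)$, and write $N(j)=N\otimes\chi^j$. We have \cite{Bo,Ja}
\begin{equation}\label{eq:bott}
 H^i(\n,N)^{P_0}\cong H^i(P,N)\cong H^i(\PP^m,\underline N)^G .
\end{equation}

Call $N$ \textbf{regular} if $H^i(\PP^m,\underline N(-i))=0$ for all $i>0$. We use the following facts \cite[Section 1.8]{La}.
\begin{itemize}
\item For any $N$, the module $N(j)$ is regular for large $j$.
\item Regularity is preserved by extensions, direct summands, positive twists, and tensor products. Every $G$-module is regular.
\item If $N$ is regular, then $\underline N$ is globally generated and has no higher cohomology. In particular, the groups \eqref{eq:bott} vanish for $i>0$.
\end{itemize}

Suppose that $P$ acts on a complete filtered vector space $\cM$ whose quotients $\cM/\cM_{\geq e}$ are $P$-modules. If $H^1(P,\gr_e\cM)=0$ for all $e\geq e_0$, then each invariant of $\cM/\cM_{\geq e_0}$ lifts, step by step, to an invariant of $\cM$. We refer to this as \textbf{lifting}.

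Finally, we need Artin's theorem \cite{Ar}. If a finite system of polynomial equations with coefficients in the ring $\R\{t\}$ of convergent series in $t=(t_1,\dots,t_l)$ has a solution in $\R[[t]]$, then it has a solution in $\R\{t\}$ which agrees with the given one to any prescribed order.

\section{Formal families}\label{sec:formal}

\subsection{A graded Lie algebra}

Let $(V,\omega)$ be a real symplectic vector space, and let $U$ be a real vector space, possibly zero. Both are finite-dimensional. On $V\times\R\times U^*$ we use coordinates $u=(v,z,y)$, to which we give the \textbf{weights} $1,2,1$. Set
\[
 \theta=dz+\lambda,\qquad \lambda=\tfrac12\omega(v,dv).
\]
If $F(v)$ vanishes to second order at $0$, then $X_F$ has a unique lift $\xi_F$ to $V\times\R$ which preserves $\theta$ and vanishes at the origin. By uniqueness, $[\xi_F,\xi_{F'}]=\xi_{\{F,F'\}}$. An $\End(U)$-valued function $\Phi$ is viewed as a vector field, linear in $y$, which acts by $\Phi$ on the linear functions of $y$. In this way
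\[
 \g=\bigoplus_{d\geq1}\g_d,\qquad \g_d=S^{d+2}V^*\oplus\big(S^dV^*\otimes\End(U)\big),
\]
is a graded Lie algebra of polynomial vector fields. It annihilates $\theta$, and $\g_d$ raises weights by $d$.

\subsection{The parameter space}

Set $r=m+1$. The parameter space will be a product $B=B'\times B''$ of two affine spaces with $P$-actions.

Let $\Gamma$ be the unipotent group with Lie algebra $\g/\g_{\geq r}$. Consider the maps
\[
 g=\exp(\psi_1+\dots+\psi_{r-1}):\R^m\to\Gamma,
\]
where $\psi_d:\R^m\to\g_d$ is a polynomial of degree at most $d$. They form a group, by the Baker--Campbell--Hausdorff formula. Let $B'$ be the quotient of this group by left multiplication by constant maps. Normalizing $g(0)=1$ identifies $B'$ with a vector space. We grade $\R[B']$ by giving degree $d$ to the coefficients of $\psi_d$.

The group $P$ acts on $B'$ through its affine action on $\R^m$, and preserves this grading. Denote by $e_1,\dots,e_m$ the standard basis of $\n$, as well as the commuting vector fields that it induces. Put
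\[
 \alpha_i=(g^{-1}\partial_ig)(0)=\sum_{d<r}\alpha_{i,d},\qquad \alpha_{i,d}\in\R[B']_d\otimes\g_d .
\]
The family $(\alpha_i)$ is a $P_0$-invariant element of $\n^*\otimes\R[B']\otimes\g$. The flatness of $g^{-1}dg$ reads
\begin{equation}\label{eq:mc}
 e_i\alpha_j-e_j\alpha_i+[\alpha_i,\alpha_j]\equiv0 \mod \g_{\geq r}.
\end{equation}
We write $\alpha_{i,1}=(f_i,\phi_i)$, with $f_i$ a cubic on $V$ and $\phi_i$ a linear map $V\to\End(U)$.

Let $\mathfrak b=\R[B']_{>0}$, and fix an even integer $h>0$ such that $(\mathfrak b/\mathfrak b^2)(h/2)$ is regular. Let $\Sigma=H^0(\PP^m,\mathcal O(hr))$. Evaluation at the base point is a linear form $s\in\Sigma^*$, which spans a $P$-module isomorphic to $\chi^{-hr}$. Define the cyclic covering $B''$ of $\Sigma$ by
\[
 \R[B'']=\R[\Sigma][\tau]/(\tau^r-s),
\]
where $P$ acts on $\tau$ by $\chi^{-h}$. This is a polynomial ring, because $s$ is a linear coordinate. We give degree $1$ to $\tau$ and degree $r$ to $\Sigma^*$.

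The purpose of $B''$ is the following property.

\begin{lem}\label{lem:reg}
The $P$-module $S_d=(\R[B']_d\otimes\R[B'']_d)(hd)$ is regular for $d\geq r$.
\end{lem}

\begin{proof}
Filter $\R[B']_d$ by the powers of $\mathfrak b$. The graded pieces are direct summands of $(\mathfrak b/\mathfrak b^2)^{\otimes i}$ with $i\leq d$. Hence $\R[B']_d(l)$ is regular for $l\geq hd/2$.

Write $d=rj+i$ with $0\leq i<r$. Then $\R[B'']_d=\tau^iS^j\Sigma^*$, so
\[
 S_d\cong\R[B']_d(hrj)\otimes S^j\Sigma^* .
\]
If $j\geq1$, then $rj\geq d/2$.
\end{proof}

Let $\cZ$ be the coordinate ring of the scheme of $m$-tuples $(c_1,\dots,c_m)\in\g_1^m$ such that $[c_i,c_j]=0$ for all $i,j$. Nilpotents are not discarded.

\begin{lem}\label{lem:ell}
There is a linear map $\ell:\R[[B]]\to\cZ$, depending only on a finite jet, such that $\ell\circ e_i=0$ for all $i$ and
\[
 \ell\big(\tau^m\varphi(\alpha_{1,1},\dots,\alpha_{m,1})\big)=\varphi(c_1,\dots,c_m)
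\]
for every $m$-linear form $\varphi$ on $\g_1$.
\end{lem}

\begin{proof}
Define a homomorphism $\kappa:\R[B]\to\cZ[\tau]/(\tau^r)$ as follows. On $\R[B']$, it is evaluation at the $\cZ$-valued point $g(x)=\exp(\sum x_ic_i)$. On $\R[B'']$, it is reduction modulo $\Sigma^*$. Then $\kappa(\alpha_{i,1})=c_i$.

Since the $c_i$ commute, $g(x+x')=g(x')g(x)$, so this point of $B'$ is fixed by translations. Moreover, $e_i\tau=0$ and $e_i\Sigma^*\subset\Sigma^*$. Hence $\kappa\circ e_i=0$.

To define $\ell$, project onto $\R[B']_m\otimes\R[B'']_m$, apply $\kappa$, and take the coefficient of $\tau^m$. This has the required properties, since $m<r$ and the $e_i$ preserve both gradings.
\end{proof}

We also apply $\ell$ to smooth functions on $B$, through their Taylor series at $0$.

\subsection{The formal solution}

Let $P_0$ act on $\R[u]$ as follows. Its part in $SL_{m+1}$ acts on polynomials of weight $e$ by $\chi^{he}$, and $\mathbb G_m$ scales $y$. Then $P_0$ acts on $\g_d$ by $\chi^{hd}$.

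\begin{prop}\label{prop:formal}
There are elements $Q_{i,d}\in\R[B']_d\otimes\R[B'']_d\otimes\g_d$, with $Q_{i,1}=\tau\alpha_{i,1}$, such that the family $Q_i=\sum_dQ_{i,d}$ is $P_0$-invariant and the formal vector fields $e_i+Q_i$ commute.
\end{prop}

\begin{proof}
We must solve
\[
 e_iQ_{j,d}-e_jQ_{i,d}=-\sum_{0<d'<d}[Q_{i,d'},Q_{j,d-d'}] .
\]
For $d<r$, take $Q_{i,d}=\tau^d\alpha_{i,d}$ and use \eqref{eq:mc}. Let $d\geq r$, and assume that the equations of lower weight hold. By the Jacobi identity, the right-hand side is a $P_0$-invariant $2$-cocycle of $\n$ with values in a sum of copies of $S_d$. By Lemma~\ref{lem:reg} and \eqref{eq:bott}, it has a $P_0$-invariant primitive.
\end{proof}

Let $b$ denote the coordinates on $B$. A monomial in $(b,u)$ of degree $i$ on $B'$, degree $j$ on $B''$, and weight $e$ is said to have \textbf{charge} $(i-e,j-e)$. Let $\cR_\beta\subset\R[[b,u]]$ be the space of series of pure charge $\beta$, and let $\cR=\bigoplus_\beta\cR_\beta$.

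The fields $e_i+Q_i$ preserve the charge. Together with $P_0$, they define an action of $\operatorname{Lie}(P)$ on the finite-dimensional quotients of $\cR_\beta$ by the weight filtration, with $\n$ acting nilpotently. Hence $P$ acts on the algebra $\cR$. The $Q_i$ act trivially on the associated graded space. Thus $\gr_e\cR_0$ is a sum of copies of $S_e$, twisted by characters of $\mathbb G_m$, and is regular for $e\geq r$.

\section{Convergence}\label{sec:conv}

The aim of this section is to replace the $Q_i$ by convergent series with the same leading terms.

\begin{thm}\label{thm:conv}
There are real-analytic functions $F_i(b,v)$ and $\End(U)$-valued real-analytic functions $\Phi_i(b,v,z)$, defined near the origin for $1\leq i\leq m$, such that
\[
 F_i=\tau f_i(v)+O(|v|^4),\qquad \Phi_i=\tau\phi_i(v)+O(|v|^2+z^2),
\]
and the vector fields $e_i+\xi_{F_i}+\Phi_i$ commute. In particular,
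\begin{equation}\label{eq:flat}
 e_iF_j-e_jF_i+\{F_i,F_j\}=0 .
\end{equation}
\end{thm}

Equation \eqref{eq:flat} is a partial differential equation, so Artin's theorem does not apply to it. We will instead embed the formal family in a space on which $P$ acts algebraically, and approximate the equations of the image. This requires two lemmas.

\subsection{Covariants}

Let $W$ be a $G$-module, let $\cW=\R[[W]]$, and let $\w$ be the maximal ideal of $\cW$.

\begin{lem}\label{lem:gen}
Let $\cM$ be a finite $\cW$-module with a compatible action of $P$, such that all $\cM/\w^j\cM$ are $P$-modules. Then there is an equivariant map from a $P$-module to $\cM$ whose image generates $\cM$.
\end{lem}

\begin{proof}
Let $N_j=\w^j\cM/\w^{j+1}\cM$. As $W$ is a $G$-module, $\bigoplus_j\underline{N_j}$ is a coherent sheaf on $\PP^m\times W$. By Serre's theorems, there is an $l$ such that $\underline{N_0}(l)$ is globally generated and $H^1(\PP^m,\underline{N_j}(l))=0$ for all $j$.

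Put $N=H^0(\PP^m,\underline{N_0}(l))\otimes\chi^{-l}$. Evaluation maps $N$ onto $N_0$, and $H^1(P,N^*\otimes N_j)=0$ by \eqref{eq:bott}. So this map lifts to $\cM$, and Nakayama's lemma applies.
\end{proof}

Let $t=(t_1,\dots,t_l)$ be homogeneous generators, of positive degree, of $\R[W]^G$. For a $P$-module $N$, the space
\[
 (\R[W]\otimes N)^P=\big(\R[W]\otimes H^0(\PP^m,\underline N)\big)^G
\]
is a finite graded $\R[t]$-module, by Hilbert's theorem. Therefore $(\cW\otimes N)^P$ is obtained from it by extending scalars to $\R[[t]]$. We call \textbf{convergent} the elements of its span over $\R\{t\}$. They are convergent series on $W$.

\begin{lem}\label{lem:artin}
Let $\Psi:N\oplus N'\to N''$ be an equivariant polynomial map between $P$-modules. Let $x\in(\cW\otimes N)^P$ and $x'\in(\cW\otimes N')^P$ satisfy $\Psi(x,x')=0$, with $x'$ convergent. Then for each $K$ there is a convergent $\tilde x\in(\cW\otimes N)^P$ such that $\Psi(\tilde x,x')=0$ and $\tilde x\equiv x\bmod\w^K$.
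\end{lem}

\begin{proof}
Choose generators $x_i$, $x'_i$, $x''_i$ of the three modules of polynomial invariants. Write $x=\sum p_ix_i$ and $x'=\sum p'_ix'_i$, with $p_i\in\R[[t]]$ and $p'_i\in\R\{t\}$. By equivariance, there are polynomials $\Psi_j$ such that
\[
 \Psi\Big(\sum T_ix_i,\sum T'_ix'_i\Big)=\sum_j\Psi_j(t,T,T')\,x''_j
\]
for indeterminates $T,T'$. Let $(\rho_{jq})_j$, for finitely many $q$, generate the relations between the $x''_j$ over $\R[t]$. By flatness, they also generate the relations over $\R[[t]]$. Hence $\Psi_j(t,p,p')=\sum_q\rho_{jq}p''_q$ for some $p''_q\in\R[[t]]$. Apply Artin's theorem to this system in the unknowns $(p,p'')$.
\end{proof}

Now let $Y$ be a $P$-module graded by charge, give $W$ charge zero, and consider the noetherian ring
\[
 \cC=\cW\otimes\R[B\times Y].
\]
Its completion $\hat\cC$ at the origin $o$ is $\R[[W\times B\times Y]]$.

\begin{defn}
Let $N$ and $N'$ be $P$-modules graded by charge. A \textbf{covariant} is a $\cC$-linear map $\cC\otimes N\to\cC\otimes N'$ which commutes with $P$ and preserves the charge.
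\end{defn}

A covariant is an element of $(\cW\otimes N'')^P$ for some $P$-module $N''\subset\R[B\times Y]\otimes\Hom(N,N')$ of charge zero. Hence Lemma~\ref{lem:artin} applies to polynomial identities between covariants.

Furthermore, every graded $P$-stable submodule $\cM\subset\cC\otimes N'$ is the image of a covariant. Indeed, $\cM$ is generated by $\cM\cap(\cW\otimes N'')$ for some graded $P$-module $N''\subset\R[B\times Y]\otimes N'$. By the Artin--Rees lemma, each graded piece of this intersection satisfies the hypothesis of Lemma~\ref{lem:gen}.

\subsection{Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
\textbf{Step 1.} We construct an equivariant surjection $\pi:\cC\to\cR$.

The spaces $\gr\cR_\beta$ are the weight spaces of a torus acting on the polynomial ring $\R[b,u]$. Hence $\gr\cR_0$ is a finitely generated algebra, and each $\gr\cR_\beta$ is a finite module over it. Let $e_0\geq r$ be a common multiple of the weights of a set of homogeneous generators. Then $\gr\cR_0$ is finite over the subalgebra generated by $\gr_{e_0}\cR_0$.

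Define $W$ by $W^*=H^0(\PP^m,\underline{\gr_{e_0}\cR_0})$. By regularity, evaluation maps $W^*$ onto $\gr_{e_0}\cR_0$, and this map lifts to an equivariant map $W^*\to(\cR_0)_{\geq e_0}$. We obtain a homomorphism $\cW\to\cR_0$. Successive approximation in the weight filtration shows the following.
\begin{itemize}
\item[$(*)$] Each $\cR_\beta$ is generated over $\cW$ by finitely many polynomials, and its $\w$-adic topology is that of the weight filtration.
\end{itemize}
This property depends only on the terms of weight $e_0$ of the map $W^*\to(\cR_0)_{\geq e_0}$.

By Lemma~\ref{lem:gen}, there is an equivariant graded map $Y^*\to\cR_{(-1,-1)}\oplus\cR_{(-2,-2)}$ whose image generates the target over $\cW$. This defines $Y$ and an equivariant homomorphism $\pi:\cC\to\cR$, which is the identity on $\R[B]$. The image of $\pi$ contains the coordinates $u$, so $\pi$ is onto by $(*)$. It maps the ideal $\mathfrak j=(W^*,Y^*)$ onto the ideal $(u)$.

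Let $I=\ker\pi$. The completion of $\cR$ at the origin is $\R[[b,u]]$, so $\hat\cC/I\hat\cC=\R[[b,u]]$. Thus $I\hat\cC$ is minimally generated by $q$ elements, which have independent differentials at $o$, where $q=\dim\hat\cC-\dim\R[[b,u]]$.

\medskip
\textbf{Step 2.} We approximate this formal submanifold by an analytic one.

Choose an exact sequence of covariants
\[
 \cC\otimes N_2\xrightarrow{\ \rho\ }\cC\otimes N_1\xrightarrow{\ \sigma\ }\cC
\]
with $\operatorname{im}\sigma=I$. The cokernel of $\rho(o)$ has dimension $q$. Fix an integer $K>e_0+2$, to be taken large. By Lemma~\ref{lem:artin}, there are convergent covariants $\sigma'\equiv\sigma$ and $\rho'\equiv\rho$ modulo $\w^K$ with $\sigma'\rho'=0$.

Let $I'$ be the ideal of analytic germs generated by $\sigma'(N_1)$. It is a quotient of the cokernel of $\rho'$, so it is generated by $q$ elements. Its differentials at $o$ span the same $q$-dimensional space as those of $I$. Hence $I'$ defines a germ of analytic submanifold $\cX\subset W\times B\times Y$, to which the action of $\operatorname{Lie}(P)$ is tangent.

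Choose polynomials $\tilde u\in\cC$, homogeneous for the charge and for $\mathbb G_m$, with $\pi(\tilde u)\equiv u\bmod(u)^K$. Then $(b,\tilde u)$ are coordinates on $\cX$. Renaming them $(b,u)$, we get a charge-preserving homomorphism $\pi':\hat\cC\to\R[[b,u]]$ with kernel $I'\hat\cC$. Since $I\hat\cC+\mathfrak j^K\hat\cC=I'\hat\cC+\mathfrak j^K\hat\cC$, we have
\[
 \pi'\equiv\pi\mod(u)^K .
\]
In particular, $(*)$ also holds for $\pi'$, and $\pi'(\cC)=\cR$.

So $P$ acts on $\cR$ in a second way, through $\pi'$. The new action agrees with the old one on $\R[B]$, and it agrees with it on $u$ modulo $(u)^K$. Both therefore induce the same action on $\gr\cR$. The generators of $\n$ now act by commuting analytic vector fields $e_i+\zeta_i$, with $\zeta_i$ vertical over $B$ and
\begin{equation}\label{eq:zeta}
 \zeta_i\equiv Q_i\mod(u)^K .
\end{equation}

\medskip
\textbf{Step 3.} We approximate $\theta$ by an invariant analytic form.

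All forms are taken relative to $B$. We twist the spaces of $1$-forms by $\chi^{-2h}$ and shift their charge by $(2,2)$. Then $\theta$ has charge zero and is invariant under the old action. It is invariant under the new action modulo terms of weight at least $K$. The forms of charge zero and weight $d+2$ make up a sum of copies of $S_d$, twisted by characters of $\mathbb G_m$. Since $K\geq r+2$, lifting gives a formal form $\theta'$ of charge zero, invariant under the new action, which agrees with $\theta$ in weights less than $K$.

Let $N_4$ be $W^*\oplus Y^*$, twisted as above. Consider the equivariant surjection
\[
 \Pi:\cC\otimes N_4\to\bigoplus\cR\,du,\qquad x\otimes x'\mapsto\pi'(x)\,d\pi'(x') .
\]
After completion at $o$, its kernel is generated by $\sigma'(N_1)\otimes N_4$ and $d\sigma'(N_1)$. These define a covariant $\delta:\cC\otimes N_3\to\cC\otimes N_4$, which is convergent by the chain rule.

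The submodule $\{(\nu,\epsilon)\in\cC\otimes(N_4\oplus\R):\Pi(\nu)=\pi'(\epsilon)\theta'\}$ is the image of a covariant $(\nu,\epsilon)$, defined on some $\cC\otimes N_0$. It contains an element with $\epsilon=1$, so there is an $x_0\in N_0$ such that $\epsilon(x_0)$ does not vanish at $o$. The covariant
\[
 \epsilon\wedge\nu:\cC\otimes\Lambda^2N_0\to\cC\otimes N_4,\qquad x\wedge x'\mapsto\epsilon(x)\nu(x')-\epsilon(x')\nu(x),
\]
takes values in $\ker\Pi$. Write the fibre product of $\epsilon\wedge\nu$ and $\delta$ as the image of a covariant $(p,\mu)$, so that
\begin{equation}\label{eq:form}
 (\epsilon\wedge\nu)\circ p=\delta\circ\mu .
\end{equation}
As $\hat\cC$ is flat over $\cC$, the map $p$ becomes surjective over $\hat\cC$. Hence $p(o)$ is surjective.

By Lemma~\ref{lem:artin}, equation \eqref{eq:form} has a convergent solution $(\epsilon'',\nu'',p'',\mu'')$, with the same $\delta$, which is congruent to $(\epsilon,\nu,p,\mu)$ modulo $\w^K$. Since $p''$ is surjective near $o$, the relative forms $(\epsilon''\wedge\nu'')(x\wedge x')$ vanish on $\cX$. Hence the analytic form $\theta''=\nu''(x_0)/\epsilon''(x_0)$ on $\cX$ satisfies
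\[
 \nu''(x)=\epsilon''(x)\theta''\qquad\text{for all }x\in N_0 .
\]
Apply an element of $\operatorname{Lie}(P)$ to this identity for $x=x_0$. By equivariance of $\nu''$ and $\epsilon''$, we find that $\theta''$ is invariant. Finally, $\theta''\equiv\theta'\bmod(u)^K$. So $\theta''-\theta$ vanishes along $u=0$ to an order $K'\geq K/2-1$.

\medskip
\textbf{Step 4.} We pass to Darboux coordinates.

Invariance under $\mathbb G_m$ means that $\theta''$ involves neither $y$ nor $dy$. It also means that the $(v,z)$-components of $\zeta_i$ do not depend on $y$, and that its $y$-components are given by an $\End(U)$-valued function $\Phi_i$.

We now change the coordinates $(v,z)$, analytically in $b$. First straighten the Reeb field of $\theta''$, keeping $\{z=0\}$ pointwise fixed. This gives $\theta''=dz+\lambda'(b,v)$. Next, apply Moser's argument with the radial primitive to arrange $d\lambda'=\omega$. Finally, absorb the exact form $\lambda'-\lambda$ into $dz$. We arrive at $\theta''=\theta$. Each of the three changes agrees with the identity along $u=0$ to an order which tends to infinity with $K'$. So, for $K$ large, \eqref{eq:zeta} still holds modulo $(u)^5$.

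The $(v,z)$-part of $\zeta_i$ now preserves $\theta$ and vanishes at $u=0$. It is therefore equal to $\xi_{F_i}$ for an analytic function $F_i(b,v)$ with $F_i(b,0)=0$. The expansions of $F_i$ and $\Phi_i$ follow from \eqref{eq:zeta}. The left-hand side of \eqref{eq:flat} has zero Hamiltonian vector field and vanishes at $v=0$, so it is zero.
\end{proof}

\section{Weight systems}\label{sec:ws}

From now on $m=2k$, with $k\geq1$. Until Subsection~\ref{ssec:chords}, we take $U=0$ and $\dim V=2n$.

\subsection{Trivalent diagrams}

A trivalent diagram is oriented by a cyclic order at each vertex. Equivalently, it is oriented by an ordering of its vertices together with directions on its edges: both kinds of data determine a direction in $\det(\text{vertices})\otimes\det(\text{flags})$ \cite[Section 5]{Ka}, \cite[Section 5.1]{VX}.

A diagram $\gamma$ with $m$ vertices defines an invariant form $\varphi_\gamma\in\Lambda^m\g_1^*$. One places the third derivatives of $m$ cubics at the vertices, contracts with $\omega^{-1}$ along the edges, and antisymmetrizes. We extend $\varphi$ linearly, and identify cubics with their third derivatives. Up to a normalizing constant depending only on $k$, the weight $w_k(\gamma)$ of \cite{VX} is the class of the cocycle
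\begin{equation}\label{eq:weight}
 (a_1,\dots,a_m)\mapsto\varphi_\gamma\big(\tilde R^\nabla(a_1),\dots,\tilde R^\nabla(a_m)\big).
\end{equation}
The main theorem of \cite{VX} states that this gives a well-defined map $w_k:\cA_k\to H^{2k}(A)$.

\begin{defn}
Let $D$ be a diagram with $2k$ cyclically oriented trivalent vertices and $2n+2$ legs, each leg being attached to a trivalent vertex. Its \textbf{closure} is the sum of the diagrams obtained by joining the legs in pairs in all possible ways. The span of these closures in $\cA_k$ is denoted by $\cJ_{k,n}$.
\end{defn}

Such closures are among the relations used in the construction of the LMO invariant \cite{LMO}. The next lemma is classical invariant theory, as applied to graphs in \cite{Ko93,GN}.

\begin{lem}\label{lem:inv}
Let $\gamma$ be a linear combination of trivalent diagrams with $2k$ vertices.
\begin{enumerate}[label=(\arabic*)]
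\item One has $\varphi_\gamma=0$ if and only if $\gamma$ is a combination of AS relations and of closures of diagrams with $2n+2$ legs.
\item If $\varphi_\gamma(c_1,\dots,c_m)=0$ in $\cZ$, then the class of $\gamma$ lies in $\cJ_{k,n}$.
\item One has $\cJ_{k,n}=0$ if and only if $n\geq k$.
\end{enumerate}
\end{lem}

\begin{proof}
By the fundamental theorems for $Sp(V)$ \cite{DP}, the invariant multilinear forms on $V^{6k}$ are spanned by the pairings of the $6k$ arguments. The relations are spanned by the Pfaffians in $2n+2$ of the arguments, multiplied by a pairing of the others. Symmetrize within each vertex and antisymmetrize over the vertices. The pairings then become diagrams modulo AS. Each term of a Pfaffian, taken with its sign, determines the same direction in $\det(\text{flags})$. So all terms carry the same cyclic orientation, and the Pfaffian becomes a closure. This proves (1).

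For (2), the hypothesis says that the multilinear polynomial $\varphi_\gamma$ lies in the ideal of the brackets. Taking the multilinear part, we can write it as
\[
 \sum_{i<j}\beta_{ij}([c_i,c_j],c_1,\dots,\hat c_i,\dots,\hat c_j,\dots,c_m)
\]
with multilinear forms $\beta_{ij}$. Antisymmetrize and project onto the $Sp(V)$-invariants. We see that $\varphi_\gamma$ is the Chevalley--Eilenberg coboundary of an invariant element of $\g_2^*\otimes\Lambda^{m-2}\g_1^*$.

Such an element is a combination of contractions along graphs with one four-valent vertex. The coboundary splits this vertex in the three possible ways. With the cyclic orders $(1,2,\ast)(\ast,3,4)$, $(1,3,\ast)(\ast,2,4)$, and $(1,4,\ast)(\ast,2,3)$, the three terms have the signs $+,-,+$. This is an IHX relation. So $\varphi_\gamma=\varphi_{\gamma'}$ for a combination $\gamma'$ of IHX relations, and (1) applies to $\gamma-\gamma'$.

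For (3), suppose that $n\geq k$. Then two of the $2n+2$ legs of $D$ share a vertex, and the closure vanishes by AS. If $n<k$, let $D$ be the union of $n+1$ two-legged wheels and $k-n-1$ copies of the graph $\Theta$. The weight system of $\mathfrak{so}_3$ is non-zero on $\Theta$ and sends the wheel to a non-zero multiple of the metric. Its value on the closure of $D$ is thus a non-zero constant times a sum of powers of $3$.
\end{proof}

\subsection{Weight systems}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\K=\R$ or $\C$, and let $k,n\geq1$.
\begin{enumerate}[label=(\arabic*)]
\item For every symplectic Lie pair with $\rk(L/A)=2n$, the weight system $w_k$ vanishes on $\cJ_{k,n}$.
\item There is a symplectic Lie pair over an open ball, with $\rk A=2k$ and $\rk(L/A)=2n$, such that the kernel of $w_k:\cA_k\to H^{2k}(A)$ is exactly $\cJ_{k,n}$.
\item A symplectic Lie pair with $\rk A=p$, $\rk(L/A)=2n$, and injective $w_k$ exists if and only if $p\geq2k$ and $n\geq k$.
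\end{enumerate}
\end{thm}

\begin{proof}
Item (1) follows from \eqref{eq:weight} and Lemma~\ref{lem:inv}(1). For the existence statements we may take $\K=\R$, and complexify afterwards.

\medskip
\textbf{Step 1.} We define the pair.

Let $M\subset B\times V$ be a ball around the origin on which the functions $F_i$ of Theorem~\ref{thm:conv} are defined. The commuting fields $e_i+X_{F_i}$ define an action Lie algebroid $A=M\times\R^m$, with constant frame $a_1,\dots,a_m$. They preserve the vertical tangent bundle $T_V$ of $M\to B$ and the form $\omega$ on it.

Let $L=A\oplus T_V$ be the semidirect product, with $[a_i,X]=[e_i+X_{F_i},X]$ for $X\in\Gamma(T_V)$. The form $\omega$ is closed along the fibres and is invariant. Hence $(L,A,\omega)$ is a symplectic Lie pair of the required ranks. By Lemma~\ref{lem:frame}, $\tilde R^\nabla(a_i)=\partial_v^3F_i$.

\medskip
\textbf{Step 2.} We compute the kernel.

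For $\beta\in\Omega^m(A)$, put
\[
 \ell_A(\beta)=\ell\big(\beta(a_1,\dots,a_m)|_{v=0}\big)\in\cZ .
\]
If $\beta$ is a coboundary, then $\beta(a_1,\dots,a_m)=\sum_i(e_i+X_{F_i})\beta_i$ for some functions $\beta_i$. The fields $X_{F_i}$ vanish on $v=0$, so $\ell_A(\beta)=0$ by Lemma~\ref{lem:ell}. Thus $\ell_A$ is defined on $H^m(A)$.

On $v=0$ we have $\partial_v^3F_i=\tau f_i$. Using \eqref{eq:weight} and Lemma~\ref{lem:ell}, we obtain
\begin{equation}\label{eq:detect}
 \ell_A(w_k(\gamma))=\ell\big(\tau^m\varphi_\gamma(f_1,\dots,f_m)\big)=\varphi_\gamma(c_1,\dots,c_m).
\end{equation}
By Lemma~\ref{lem:inv}(2), $w_k(\gamma)=0$ implies $\gamma\in\cJ_{k,n}$. This proves (2).

\medskip
\textbf{Step 3.} We determine the possible ranks.

If $p<2k$, then $H^{2k}(A)=0$, whereas $\Theta^k\neq0$ in $\cA_k$. If $n<k$, then $w_k$ kills $\cJ_{k,n}\neq0$. If $p\geq2k$ and $n\geq k$, enlarge the above pair by letting $\R^{p-2k}$ act trivially. Step 2 is unchanged, and $\cJ_{k,n}=0$.
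\end{proof}

Le \cite{Le} proved that every rational finite-type invariant of integral homology spheres of order at most $3k$ is a linear function of the components $Z_j\in\cA_j$, $j\leq k$, of the LMO invariant. Therefore one pair suffices for all of them.

\begin{cor}
For each $k$, there is a real symplectic Lie pair with $\rk A=\rk(L/A)=2k$ such that every rational finite-type invariant of integral homology spheres of order at most $3k$ is a linear function of the classes $w_j(Z_j)\in H^{2j}(A)$, $0\leq j\leq k$.
\end{cor}

\begin{proof}
Take the pair of Theorem~\ref{thm:main} with $n=k$. If $w_j(\gamma)=0$ with $j\leq k$, then $w_k(\gamma\,\Theta^{k-j})=0$, since disjoint unions go to cup products. So $\gamma\,\Theta^{k-j}=0$. As $\bigoplus\cA_j$ is a polynomial algebra on connected classes, $\gamma=0$. Hence all these $w_j$ are injective.
\end{proof}

\subsection{Holomorphic symplectic manifolds and other examples}

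At the price of increasing the rank of $L/A$, one can obtain injectivity within the classical families of examples.

\begin{thm}\label{thm:examples}
For each $k$, the weight system $w_k$ is injective on $\cA_k$ for
\begin{enumerate}[label=(\alph*)]
\item a real symplectic ball with a Hamiltonian action of the abelian Lie algebra $\R^{2k}$;
\item a transversely symplectic foliation with leaves of dimension $2k$;
\item a connected holomorphic symplectic manifold $X$;
\item a complex symplectic Lie pair over a sphere.
\end{enumerate}
In case (c), every linear form on $\cA_k$ can be written as $\gamma\mapsto\int_Xw_k(\gamma)\wedge\beta$ for a smooth $\bar\partial$-closed form $\beta$ with compact support.
\end{thm}

\begin{proof}
Take $n=k$. Let $Z$ be a small ball around the origin of $T^*B\times V$, with linear coordinates $(b,\eta,v)$ and symplectic form $\omega_Z=\sum db\wedge d\eta+\omega$. Put
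\[
 H_i=\langle\eta,e_i\rangle+F_i .
\]
By \eqref{eq:flat}, these functions Poisson commute. The field $X_{H_i}$ is tangent to $\{\eta=v=0\}$, where it restricts to $e_i$.

We claim that
\begin{equation}\label{eq:lift}
 \varphi_\gamma(\partial^3H_1,\dots,\partial^3H_m)=\varphi_\gamma(\partial_v^3F_1,\dots,\partial_v^3F_m),
\end{equation}
where the left-hand side is computed with $\omega_Z$. In each term of the contraction, the edges pair $b$-indices with $\eta$-indices, so the two kinds are equally numerous. But a non-zero component of $\partial^3H_i$ with an $\eta$-index has two $b$-indices. Hence a non-zero term has no index of either kind, which proves \eqref{eq:lift}.

For (a), let $\R^m$ act on $Z$ by the $X_{H_i}$.

For (b), consider $\Omega=\omega_Z+\sum dH_i\wedge dx_i$ on $(\R/\mathbb Z)^m\times Z$. This form is closed, and its kernel is spanned by the commuting fields $a_i=\partial_{x_i}+X_{H_i}$.

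For (c), extend the $H_i$ holomorphically to a complex ball $Z_\C$. Let $\mathbb T=(\C/\mathbb Z[\sqrt{-1}])^m$, with coordinates $\zeta_i$. On $X=\mathbb T\times\C^m\times Z_\C$, with coordinates $p_i$ on $\C^m$, consider the closed complex form
\[
 \Omega=\omega_Z+\sum d\zeta_i\wedge dp_i+\sum dH_i\wedge d\bar\zeta_i .
\]
Its kernel $A$ is spanned by the fields $a_i=\partial_{\bar\zeta_i}+X_{H_i}$ and the antiholomorphic coordinate fields of $\C^m\times Z_\C$. These fields commute, and $A\oplus\bar A=TX\otimes\C$. So $A$ is the bundle $T^{0,1}X$ of a new complex structure, for which $\Omega$ is holomorphic symplectic.

For (d), let $S\subset Z_\C\times\C$ be a small round sphere centred at $0$. Let $L$ be the product of $TS\otimes\C$ with the abelian Lie algebra $\C^m$, whose basis and dual basis we denote by $\varepsilon_i$ and $\vartheta^i$. Put $\Omega=\omega_Z+\sum dH_i\wedge\vartheta^i$. As $S$ is a real hypersurface, $TS\otimes\C$ surjects onto the holomorphic tangent bundle of $Z_\C$. So $\Omega$ is closed and of constant rank. Near a point over $0\in Z_\C$, the sphere is the product of a ball in $Z_\C$ and an interval. There, $A$ is spanned by the $a_i=\varepsilon_i+X_{H_i}$, the antiholomorphic coordinate fields, and the field along the interval.

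In each case, Lemma~\ref{lem:frame} applies, with the $\partial_\mu$ the linear coordinate fields on $Z$. In cases (c) and (d) these are the holomorphic ones, and in case (c) we add $\partial_{\zeta_i}$ and $\partial_{p_i}$. We get $\tilde R^\nabla(a_i)=\partial^3H_i$.

For an $m$-form $\beta$ on $A$, define $\ell_A(\beta)$ as follows. Evaluate $\beta$ on $(a_1,\dots,a_m)$. In cases (b) and (c), average over the torus. In case (c) set $p=0$, and in case (d) fix a point of the interval. In the Taylor series at $0$, set $\eta$, $v$, and all antiholomorphic variables equal to zero. Then apply $\ell$.

Derivatives along the torus average to zero, and $\ell\circ e_i=0$. Hence $\ell_A$ kills coboundaries. By \eqref{eq:lift}, formula \eqref{eq:detect} remains valid. So $\ell_A\circ w_k$ is injective, by Lemma~\ref{lem:inv}.

In case (c), it follows that any linear form on $\cA_k$ is the composition of $w_k$ with a scalar component of $\ell_A$. Such a component is a $\bar\partial$-closed current with compact support. Dolbeault cohomology with compact supports is computed both by currents and by smooth forms, so we may replace this current by a smooth form.
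\end{proof}

\subsection{Chord diagrams}\label{ssec:chords}

Let $E$ be an $A$-module and $D$ a chord diagram with $k$ chords. Its weight $w_{E,k}(D)\in H^{2k}(A)$ is obtained by placing $R^\nabla_E$ at the vertices, taking the trace of their product along the circle, and contracting with $\omega^{-1}$ along the chords \cite[Section 5.3]{VX}, \cite{RWi}.

We fix the signs by the identification of orientations used above, counting a single flag at each vertex of the circle. Thus, if the vertices are numbered along the circle and the chords are directed increasingly, the contraction is multiplied by $-1$ for each crossing of two chords. We do not impose the 1T relation.

\begin{thm}\label{thm:chords}
For each $k$, there is a real symplectic Lie pair with $\rk A=2k$ and an $A$-module $E$ such that every element of $\ker w_{E,k}$ is a combination of 4T relations. The same holds for a holomorphic symplectic manifold $X$ with a holomorphic vector bundle $E$. On this manifold, every linear form on chord diagrams of order $k$ satisfying 4T is of the form $D\mapsto\int_Xw_{E,k}(D)\wedge\beta$, with $\beta$ smooth, $\bar\partial$-closed, and compactly supported.
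\end{thm}

\begin{proof}
Take $\dim V=6k$ and $\dim U=2k$, and apply Theorem~\ref{thm:conv}. Since $\Phi_i$ may depend on $z$, we pass to the symplectization $V'=V\times\R_z\times\R_t$, with the form $d(e^t\theta)$. It has Darboux coordinates $v'=(e^{t/2}v,z,e^t-1)$.

The fields $\xi_{F_i}$ preserve $e^t\theta$. So they have Hamiltonians $F_i'$ on $V'$, which vanish to second order at $v'=0$ and satisfy \eqref{eq:flat}. Build the pairs of Theorem~\ref{thm:main} and Theorem~\ref{thm:examples}(c) from the $F_i'$.

Let $E$ be the trivial bundle with fibre $U$, on which $a_i$ acts as $a_i+\Phi_i$. In the holomorphic case, we extend $\Phi_i$ holomorphically and let the antiholomorphic coordinate fields act in the standard way. By Theorem~\ref{thm:conv}, this makes $E$ an $A$-module. By Lemma~\ref{lem:frame}, its Atiyah cocycle on $v'=0$ is $a_i\mapsto-\tau\phi_i$, which only has components along $V$. As in \eqref{eq:detect}, we get
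\[
 \ell_A(w_{E,k}(D))=\varphi_D(c_1,\dots,c_m),
\]
where $\varphi_D\in\Lambda^m\g_1^*$ is the contraction defined by $D$.

Suppose that this vanishes for a linear combination $D$ of chord diagrams. As in Lemma~\ref{lem:inv}(2), $\varphi_D$ is then the coboundary of an element of $\g_2^*\otimes\Lambda^{m-2}\g_1^*$ invariant under $Sp(V)\times GL(U)$. In our dimensions, there are no relations between complete contractions. So the invariants in $\Lambda^m\g_1^*$ are exactly the trivalent diagrams with any number of distinguished oriented circles, modulo AS.

The invariants in $\g_2^*\otimes\Lambda^{m-2}\g_1^*$ are spanned by diagrams with one exceptional vertex, of one of two kinds.
\begin{itemize}
\item A four-valent vertex off the circles. Its coboundary is an IHX relation.
\item A vertex on a circle, carrying two flags. The relevant component of the bracket is $[\phi,\phi']+X_f\phi'-X_{f'}\phi$. The commutator gives the two orders $\mathsf T$ and $\mathsf U$ of the flags along the circle, with opposite signs. The other terms give the diagram $\mathsf S$ in which the flags meet off the circle. The coboundary is thus a multiple of $\mathsf T-\mathsf U-\varkappa\mathsf S$, for a universal constant $\varkappa\neq0$.
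\end{itemize}
Rescaling each vertex off the circles by $\varkappa$ turns the latter into the STU relation, and does not affect chord diagrams.

These relations preserve connectedness and the number of circles. Hence $D$ vanishes in the space of connected diagrams with one circle, modulo AS, IHX, and STU. By \cite[Theorem 6]{BN}, this is the space of chord diagrams modulo 4T. The last assertion follows as in Theorem~\ref{thm:examples}.
\end{proof}

Every Vassiliev invariant of knots is a linear function of finitely many components of the Kontsevich integral \cite{BN}. By Theorem~\ref{thm:chords}, it is therefore a finite sum of Rozansky--Witten invariants of holomorphic symplectic manifolds. This applies in particular to the invariants of Vogel \cite{Vo}, which do not come from semisimple Lie algebras or superalgebras.

\begin{thebibliography}{99}

\bibitem{AHR} J.~Alper, J.~Hall, and D.~Rydh. A Luna \'etale slice theorem for algebraic stacks. \emph{Ann. of Math.} 191 (2020), 675--738.

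\bibitem{Ar} M.~Artin. On the solutions of analytic equations. \emph{Invent. Math.} 5 (1968), 277--291.

\bibitem{BN} D.~Bar-Natan. On the Vassiliev knot invariants. \emph{Topology} 34 (1995), 423--472.

\bibitem{BM} E.~Bierstone and P.~Milman. Invariant solutions of analytic equations. \emph{Enseign. Math.} 25 (1979), 115--130.

\bibitem{Bo} R.~Bott. Homogeneous vector bundles. \emph{Ann. of Math.} 66 (1957), 203--248.

\bibitem{DP} C.~De Concini and C.~Procesi. A characteristic free approach to invariant theory. \emph{Adv. Math.} 21 (1976), 330--354.

\bibitem{GN} S.~Garoufalidis and H.~Nakamura. Some IHX-type relations on trivalent graphs and symplectic representation theory. \emph{Math. Res. Lett.} 5 (1998), 391--402.

\bibitem{Gr} H.~Grauert. \"Uber Modifikationen und exzeptionelle analytische Mengen. \emph{Math. Ann.} 146 (1962), 331--368.

\bibitem{Ja} J.~C. Jantzen. \emph{Representations of algebraic groups}, 2nd edition. Amer. Math. Soc., 2003.

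\bibitem{KQZ} J.~K\"all\'en, J.~Qiu, and M.~Zabzine. Equivariant Rozansky--Witten classes and TFTs. arXiv:1011.2101.

\bibitem{Ka} M.~Kapranov. Rozansky--Witten invariants via Atiyah classes. \emph{Compositio Math.} 115 (1999), 71--113.

\bibitem{Ko93} M.~Kontsevich. Formal (non)commutative symplectic geometry. In \emph{The Gelfand Mathematical Seminars, 1990--1992}, Birkh\"auser, 1993, 173--187.

\bibitem{Ko} M.~Kontsevich. Rozansky--Witten invariants via formal geometry. \emph{Compositio Math.} 115 (1999), 115--127.

\bibitem{KM} D.~Kotschick and S.~Morita. The Gel'fand--Kalinin--Fuks class and characteristic classes of transversely symplectic foliations. arXiv:0910.3414.

\bibitem{La} R.~Lazarsfeld. \emph{Positivity in algebraic geometry I}. Springer, 2004.

\bibitem{Le} T.~T.~Q. Le. An invariant of integral homology 3-spheres which is universal for all finite type invariants. arXiv:q-alg/9601002.

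\bibitem{LMO} T.~T.~Q. Le, J.~Murakami, and T.~Ohtsuki. On a universal perturbative invariant of 3-manifolds. \emph{Topology} 37 (1998), 539--574.

\bibitem{RS} J.~Roberts and J.~Sawon. Generalisations of Rozansky--Witten invariants. \emph{Geom. Topol. Monogr.} 4 (2002), 263--279.

\bibitem{RWi} J.~Roberts and S.~Willerton. On the Rozansky--Witten weight systems. \emph{Algebr. Geom. Topol.} 10 (2010), 1455--1519.

\bibitem{RW} L.~Rozansky and E.~Witten. Hyper-K\"ahler geometry and invariants of three-manifolds. \emph{Selecta Math.} 3 (1997), 401--458.

\bibitem{Sa} J.~Sawon. \emph{Rozansky--Witten invariants of hyperk\"ahler manifolds}. PhD thesis, Cambridge, 1999. arXiv:math/0404360.

\bibitem{Vo} P.~Vogel. Algebraic structures on modules of diagrams. \emph{J. Pure Appl. Algebra} 215 (2011), 1292--1339.

\bibitem{VX} Y.~Voglaire and P.~Xu. Rozansky--Witten-type invariants from symplectic Lie pairs. arXiv:1310.4432.

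\end{thebibliography}

\end{document}
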